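\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\renewcommand{\O}{\Omega}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\what}{\widehat}
\newcommand{\bq}{\bar{q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\fpr}{\operatorname{fpr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Regular tuples of maximal subgroups]{On regular tuples of maximal subgroups \\ of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
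Let $G$ be a finite group. A tuple $(H_1,\ldots,H_t)$ of subgroups of $G$ is regular if $\bigcap_i H_i^{g_i}=1$ for some elements $g_i \in G$. We prove that every $t$-tuple of core-free maximal subgroups is regular when $t \geqs 2\log_m|G|+c$, where $m$ is the least index of such a subgroup and $c$ is an absolute constant. The coefficient $2$ is best possible. This establishes a strong form of a conjecture of Anagnostopoulou-Merkouri and Burness, proposed as an analogue of Pyber's base size conjecture. We also show that a tuple of core-free maximal subgroups is regular as soon as the product of the indices exceeds a fixed power of $|G|$. The proofs combine fixed point ratio estimates with explicit constructions.
\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group with a core-free subgroup $H$. The \emph{base size} $b(G,H)$ is the least number of points of $G/H$ with trivial pointwise stabiliser, or equivalently the least number of conjugates of $H$ that intersect trivially. If $n=|G:H|$, then a simple count gives $b(G,H) \geqs \log_n|G|$.

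In 1993, Pyber \cite{Pyb} conjectured that this lower bound is tight up to an absolute multiplicative constant whenever $H$ is maximal. Following work of Seress \cite{Ser} on soluble groups, Liebeck and Shalev \cite{LS99,LS02} on almost simple and linear groups, Fawcett \cite{F1} on diagonal groups and Burness and Seress \cite{BS} on non-affine groups, among others, the proof was completed by Duyan, Halasi and Mar\'oti \cite{DHM}. Halasi, Liebeck and Mar\'oti \cite{HLM} then showed that
\begin{equation}\label{e:hlm}
b(G,H) \leqs 2\log_n|G|+24
\end{equation}
for every core-free maximal subgroup $H$.

Anagnostopoulou-Merkouri and Burness \cite{AB} have initiated the study of the corresponding problem for subgroups that need not be conjugate. They call a tuple $(H_1,\ldots,H_t)$ of core-free subgroups \emph{regular} if $G$ has a regular orbit on $G/H_1 \times \cdots \times G/H_t$. Suppose $G$ has a core-free maximal subgroup and let $m(G)$ be the least index of such a subgroup. Write $R_{\max}(G)$ for the least $t$ such that every $t$-tuple of core-free maximal subgroups of $G$ is regular. The following is \cite[Conjecture 1(i)]{AB}.

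\begin{conj*}
There is an absolute constant $c$ such that $R_{\max}(G) \leqs c\log_{m(G)}|G|$ for every finite group $G$ with a core-free maximal subgroup.
\end{conj*}

This is not a formal consequence of \eqref{e:hlm}, since a tuple may use each action of $G$ only once, and the actions may even be of different O'Nan--Scott types. The conjecture is proved in \cite{AB} for almost simple groups with alternating or sporadic socle, and tuples of irreducible subgroups of classical groups have recently been studied by Burness and Wang \cite{BW}. Our first result proves the conjecture in full, with the optimal leading term.

\begin{theorem}\label{t:main1}
There is an absolute constant $c$ such that
\[
R_{\max}(G) \leqs 2\log_{m(G)}|G|+c
\]
for every finite group $G$ with a core-free maximal subgroup.
\end{theorem}

Let $B_{\max}(G)$ be the largest value of $b(G,H)$ over the core-free maximal subgroups $H$. Since $B_{\max}(G) \geqs \log_{m(G)}|G|$, we obtain the following.

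\begin{corol}\label{c:main}
With $c$ and $G$ as above, $B_{\max}(G) \leqs R_{\max}(G) \leqs 2B_{\max}(G)+c$.
\end{corol}

The conjecture only involves the least degree $m(G)$. Our second theorem takes the individual degrees into account. A regular tuple must satisfy $\prod_i|G:H_i| \geqs |G|$, and we show that this condition is also sufficient, up to the exponent.

\begin{theorem}\label{t:main2}
There is an absolute constant $c$ with the following property. If $H_1,\ldots,H_t$ are core-free maximal subgroups of a finite group $G$ and
\[
\prod_{i=1}^t|G:H_i| \geqs |G|^c,
\]
then $(H_1,\ldots,H_t)$ is regular.
\end{theorem}

\begin{remk}
We add some comments on these statements.
\begin{itemize}
\item[(a)] If $G={\rm GL}_n(2)$ with $n \geqs 5$, then $B_{\max}(G)=n$ and $R_{\max}(G) \geqs 2(n-1)$ by \cite{AB}. So the coefficient $2$ cannot be lowered in Theorem \ref{t:main1} or Corollary \ref{c:main}.
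\item[(b)] Theorem \ref{t:main2} contains both the above conjecture and Pyber's conjecture. It does not give a new proof of the latter, because we use \eqref{e:hlm} for the affine groups with only one faithful primitive action.
\item[(c)] Maximality is needed in both theorems, as one sees from the imprimitive action of $A_5 \wr C_k$ of degree $5k$, which has base size $3k$.
\item[(d)] The proofs depend on the classification of finite simple groups. We do not obtain explicit values for the constants.
\end{itemize}
\end{remk}

Our strategy follows the one used by Burness and Huang \cite{BH} to study Saxl graphs. One bounds the probability that randomly chosen points have a nontrivial stabiliser in terms of fixed point ratios, and one turns to explicit constructions where this probability is too large. The probabilistic method is due to Liebeck and Shalev \cite{LS99} and was adapted to tuples in \cite{AB}. We use it to handle almost simple groups in Section \ref{s:as}, twisted wreath products in Section \ref{ss:tw} and affine groups in Section \ref{s:aff}.

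Random points are not enough when the socle has many simple factors. In this situation we first fix some points so that any surviving element which normalises a factor also centralises it. The remaining points are then used to record a colouring of the factors. Colourings are a standard tool here (see \cite{Ser,BS,DHM,F2}). The new difficulty is that the actions in a tuple may be unrelated. For instance, diagonal actions may link the factors along different block systems. We deal with this in Section \ref{s:nonab}, and the proofs of the main theorems are completed in Section \ref{s:proof}.

\vspace{2mm}

\noindent \textbf{Notation.} Logarithms are base two unless indicated otherwise. The constants $c_0,c_1,\ldots$ and those implied by $O(\cdot)$ are absolute. We identify a non-abelian simple group $T$ with ${\rm Inn}(T)$, so $|x^T|=|T:C_T(x)|$ for $x \in \Aut(T)$. The minimal number of generators of a group $X$ is $d(X)$. If $X$ acts on a set containing $B$, then $X_{(B)}$ is the pointwise stabiliser of $B$. Our notation for classical groups follows \cite{KL}.

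\section{Preliminaries}\label{s:prel}

\subsection{Probabilistic methods}

Let $\tau=(\O_1,\ldots,\O_t)$ be a tuple of finite nonempty $G$-sets. We say that $\tau$ is \emph{regular} if $G$ has a regular orbit on $\O_1 \times \cdots \times \O_t$. Let $\fpr(x,\O)$ be the proportion of points of $\O$ fixed by $x$, and set
\[
\deg \tau = \prod_{j=1}^t|\O_j|, \qquad \what{Q}(G,\tau)=\sum_{1 \ne x \in G}\prod_{j=1}^t \fpr(x,\O_j).
\]
Note that a tuple with a regular subtuple is regular.

\begin{lem}\label{l:prob}
The tuple $\tau$ is regular if either
\begin{itemize}
\item[{\rm (i)}] $\what{Q}(G,\tau)<1$; or
\item[{\rm (ii)}] each $\O_j$ is faithful and $t \geqs \log|G|$.
\end{itemize}
\end{lem}

\begin{proof}
The sum in (i) is the expected number of nontrivial elements fixing a random point of the product. For (ii), a nontrivial subgroup moves a point of each $\O_j$, so we can choose points in turn, at least halving the order of the stabiliser each time.
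\end{proof}

Let $T$ be a non-abelian finite simple group and let $X$ be a normal subset of $T$ with $|X|>1$. By a theorem of Liebeck and Shalev \cite[Theorem 1.1]{LS01}, we have $X^r=T$ for some $r \leqs c_0\log|T|/\log|X|$. So if $\ell:T \to [0,\infty)$ satisfies $\ell(xy) \leqs \ell(x)+\ell(y)$, then
\begin{equation}\label{e:len}
\max_{x \in T}\ell(x) \leqs c_0\,\frac{\log|T|}{\log|X|}\,\max_{x \in X}\ell(x).
\end{equation}

\begin{lem}\label{l:count}
There is a constant $c_1$ such that for all $y \geqs 1$, at most $y^{c_1}$ elements $x \in \Aut(T)$ satisfy $|x^T| \leqs y$. In particular,
\[
\sum_{1 \ne x \in \Aut(T)}|x^T|^{-c_1-2}<1.
\]
\end{lem}

\begin{proof}
Write $T=\la u,v\ra$. The function $\ell(x)=\log|x^T|$ is subadditive on $\Aut(T)$, and $\ell(u)+\ell(v) \geqs \log|T|$ since $C_T(u) \cap C_T(v)=1$. So \eqref{e:len} shows that at most $y^{2c_0}$ elements $x \in T$ satisfy $|x^T| \leqs y$. An automorphism $x$ is determined by the elements $[u,x]$ and $[v,x]$ of $T$, whose classes have size at most $|x^T|^2$. We can therefore take $c_1=8c_0$. The displayed sum is then at most $\sum_{y \geqs 2}y^{-2}<1$.
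\end{proof}

\subsection{Colourings and automorphism groups}

We will need the following results from the literature. The first is \cite[Theorem 1.2]{DHM}.

\begin{thm}\label{t:dist}
Let $P$ be a transitive permutation group of degree $k$. Then the points can be coloured with at most $48|P|^{1/k}$ colours so that only the identity of $P$ preserves the colouring.
\end{thm}

\begin{thm}\label{t:aut}
Let $T$ be a non-abelian finite simple group.
\begin{itemize}
\item[{\rm (i)}] $\Aut(T)$ has a core-free maximal subgroup $K$ with $b(\Aut(T),K) \leqs 4$.
\item[{\rm (ii)}] If $K$ is a maximal subgroup of $\Aut(T)$, then $d(K \cap T) \leqs 4$.
\item[{\rm (iii)}] Every subgroup of $\Out(T)$ is generated by three elements.
\item[{\rm (iv)}] An automorphism of $T$ inverts at most $4|T|/15$ elements.
\end{itemize}
\end{thm}

\begin{proof}
See \cite{BGL}, \cite{BLS}, \cite{DL} and \cite{Pot}, respectively.
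\end{proof}

\section{Almost simple groups}\label{s:as}

Throughout this section, $A$ is an almost simple group with socle $T$ and $\tau=(\Delta_1,\ldots,\Delta_t)$ is a tuple of faithful primitive $A$-sets.

\begin{thm}\label{t:as}
There are constants $c_2$ and $c_3$ such that $\tau$ is regular if either
\begin{itemize}
\item[{\rm (i)}] $\deg\tau \geqs |T|^{c_2}$; or
\item[{\rm (ii)}] $t \geqs 2\log_{m(A)}|T|+c_3$.
\end{itemize}
\end{thm}

Since $T$ is transitive on $\Delta_j$ we have $|\Delta_j| \leqs |T|$, so each hypothesis forces $t$ to be large. By Lemma \ref{l:prob}(ii) we may therefore ignore any finite set of groups, including the sporadic groups.

\subsection{Groups of Lie type}

\begin{lem}\label{l:lie}
There is an absolute constant $\varepsilon>0$ such that if $T$ is of Lie type and $\Delta$ is a faithful primitive $A$-set, then
\[
\fpr(x,\Delta) \leqs |x^T|^{-\varepsilon\log|\Delta|/\log|T|}
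\]
for all $1 \ne x \in A$.
\end{lem}

\begin{proof}
Set $n=|\Delta|$ and $\theta=\log|x^T|/\log|T| \leqs 1$, so the required bound is $n^{-\varepsilon\theta}$.

First assume $x \in T$. By Larsen and Tiep \cite[Theorem A]{LT}, there is an absolute constant $\eta \in (0,1)$ such that $|\chi(x)| \leqs \chi(1)^{1-\eta\theta}$ for all $\chi \in {\rm Irr}(T)$. In addition, $\sum_{\chi}\chi(1)^{-2}=O(1)$ by \cite[Theorem 1.1]{LS05}. Each $\chi$ occurs at most $\chi(1)$ times in the permutation character of $T$ on $\Delta$, so the constituents with $\chi(1) \leqs n^{1/8}$ have total degree $O(n^{1/2})$. Hence
\[
\fpr(x,\Delta) \leqs O(n^{-1/2})+n^{-\eta\theta/8}=O(n^{-\eta\theta/8}).
\]

Now let $x$ be arbitrary and choose $g \in T$ at random. Since $T$ is transitive, the expected proportion of points fixed by both $x$ and $x^g$ is $\fpr(x,\Delta)^2$. These points are fixed by $[x,g]$, which is uniformly distributed on a subset of $T$ of size $|x^T|$. By Lemma \ref{l:count}, the class of $[x,g]$ has size at most $|x^T|^{1/(2c_1)}$ with probability at most $|x^T|^{-1/2} \leqs n^{-\theta/2}$. Therefore
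\[
\fpr(x,\Delta)^2 \leqs n^{-\theta/2}+O(n^{-\eta\theta/(16c_1)}),
\]
and so $\fpr(x,\Delta) \leqs Cn^{-\eta'\theta}$ for absolute constants $C,\eta'>0$.

Finally, the bounds of Liebeck and Saxl \cite{LSax} imply that $\fpr(x,\Delta) \leqs \delta$ for an absolute constant $\delta<1$. Choose $\lambda \in (0,1)$ with $\delta^{1-\lambda}C^{\lambda} \leqs 1$. A weighted geometric mean of the two bounds gives the result with $\varepsilon=\lambda\eta'$.
\end{proof}

\begin{prop}\label{p:lie}
Theorem \ref{t:as}(i) holds if $T$ is of Lie type.
\end{prop}

\begin{proof}
If $\deg\tau \geqs |T|^{(c_1+2)/\varepsilon}$, then Lemmas \ref{l:count} and \ref{l:lie} give $\what{Q}(A,\tau)<1$.
\end{proof}

\subsection{Alternating groups}

In the next lemma, a random image means the image under a uniformly random element of $S_n$.

\begin{lem}\label{l:part}
Let $n$ be sufficiently large and suppose $x \in S_n$ moves exactly $s>0$ points.
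\begin{itemize}
\item[{\rm (i)}] Let $\Pi$ be a partition of $\{1,\ldots,n\}$ with labelled parts of size at most $n/a$, where $a \geqs 2$ is real, and let $\sigma$ be a permutation of the labels. Then $x$ permutes the parts of a random image of $\Pi$ according to $\sigma$ with probability at most $a^{-s/20}$.
\item[{\rm (ii)}] A random partition into $a \geqs 2$ parts of size $b \geqs 2$ is $x$-invariant with probability at most $a^{-s/320}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), choose $\lceil s/10\rceil$ disjoint pairs $\{i,i^x\}$ of moved points and reveal their labels in turn. At most $n/4$ labels are revealed. So at each stage, $i^x$ receives the label prescribed by $\sigma$ with conditional probability at most $4/(3a) \leqs a^{-1/2}$.

Now consider (ii). If $x$ preserves the partition then it moves at most $s/b$ parts, leaving at most $a^{s/b}$ possibilities for $\sigma$. So (i) gives the result if $b \geqs 40$. Assume $b<40$ and reveal parts in rounds, at most two in each round. After $h<s/160$ rounds, fewer than $s/2$ points lie in revealed parts, so there is a moved point $i$ such that neither $i$ nor $i^x$ does. Reveal the parts containing $i$ and $i^x$. They coincide with probability at most $3b/n$. If they do not, then the second is the image of the first under $x$ with probability at most $3b/n$. Thus each round is consistent with $x$-invariance with probability at most $240/n \leqs n^{-1/2}$, and there are at least $s/160$ rounds.
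\end{proof}

\begin{prop}\label{p:alt}
Theorem \ref{t:as} holds if $T=A_n$.
\end{prop}

\begin{proof}
We may assume $n$ is large. By \cite[Theorem 1]{AB}, every $(n-1)$-tuple of core-free subgroups of $A$ is regular, and so is every pair of core-free subgroups meeting $T$ in primitive subgroups of $S_n$. Since $m(A)=n$ and $2\log_n(n!/2) \geqs n-1$, the first statement gives (ii).

For (i), we may assume that at most one point stabiliser $H$ has $H \cap T$ primitive, and we discard this action. It suffices to find a regular orbit of $T$, since the corresponding stabiliser in $A$ has order at most $2$ and one further action makes it trivial. These two steps reduce $\deg\tau$ by a factor of at most $|T|^2$.

Suppose $H \cap T$ is transitive and imprimitive. We claim that it preserves a partition into $a$ equal parts, with $1<a<n$ and $|A:H| \leqs a^{2n}$. This is clear if $H$ is imprimitive. Otherwise, a system of minimal blocks for $H \cap T$ differs from its image under $H \setminus T$. Blocks of the two systems then meet in at most one point, so $a \geqs \sqrt{n}$ and the claim follows. We attach the parameter $a$ to this action.

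The remaining actions are on subsets, of sizes $n/2 \geqs k_1 \geqs k_2 \geqs \cdots$ say. Divide them into consecutive batches, closing a batch as soon as its sizes have sum at least $n$. This sum is then at most $3n/2$. To a complete batch with largest size $k$ we attach the parameter $a=n/k$. We can choose subsets of the sizes in the batch that cover $\{1,\ldots,n\}$, and their common stabiliser fixes every part of a partition with parts of size at most $n/a$. If a batch is followed by a complete batch with parameter $a$, then its degrees have product at most $(3a)^{3n/2} \leqs a^{4n}$, because $\binom{n}{k} \leqs (3n/k)^k$. The last complete batch and the incomplete one together contribute at most $n^{3n}$.

Let $\alpha$ be the product of all the parameters. We have shown that $\deg\tau \leqs |T|^2n^{3n}\alpha^{4n}$, so $\alpha \geqs n^{640}$ if $c_2$ is large enough. Choose a random point for each action in the previous paragraph but one, and a random image of the cover for each complete batch. At most $n^s$ permutations move exactly $s$ points. So by Lemma \ref{l:part}, the expected number of nontrivial elements of $T$ fixing all our choices is at most $\sum_{s \geqs 2}n^s\alpha^{-s/320}<1$.
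\end{proof}

\subsection{Subspace actions}\label{ss:sub}

It remains to prove Theorem \ref{t:as}(ii) for groups of Lie type. If the rank is bounded then $\log|T|=O(\log m(A))$ and (ii) follows from (i). So we may assume $T$ is a classical group over $\mathbb{F}_q$ whose natural module $V$ has sufficiently large dimension $n$. Let $\bq$ be the size of the field of $V$, so $\bq=q^2$ if $T$ is unitary and $\bq=q$ otherwise. Put $e=2$ if $T={\rm L}_n(q)$ and $e=1$ otherwise, and let $A_0=A \cap {\rm P\Gamma L}(V)$. The order formulae give
\begin{equation}\label{e:ord}
\bq^{\,en^2/2-n} \leqs |T| \leqs |A_0| \leqs \bq^{\,en^2/2+n}.
\end{equation}

Let $\Delta$ be a faithful primitive $A$-set with $|\Delta|<|T|^{1/5}$. By Aschbacher's theorem and the known orders of the maximal subgroups (see \cite[Theorems 1.2.1, 5.2.4 and Chapter 4]{KL}), one of the following holds:
\begin{itemize}
\item[(a)] $A=A_0$ and $\Delta$ is a $T$-orbit of subspaces of $V$.
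\item[(b)] $T={\rm Sp}_n(q)$, $q$ is even and $\Delta$ is the set of quadratic forms of one type that polarise to the symplectic form.
\item[(c)] $T={\rm L}_n(q)$, $A \ne A_0$ and $\Delta$ is a $T$-orbit of pairs $\{U,U'\}$ of subspaces with $\dim U=n-\dim U'<n/2$.
\end{itemize}

Let $1 \ne x \in A_0$, which we represent by a semilinear map. If $x$ is linear and has an eigenspace $E$ with $\dim E>n/2$, then set $\nu(x)=n-\dim E$. Otherwise, set $E=0$ and $\nu(x)=n/2$. We call $u \in V$ an \emph{eigenvector} if $u^x \in \la u \ra$. Then
\begin{equation}\label{e:eig}
\mbox{at most $\bq^{\,1+n/2}$ eigenvectors lie outside $E$.}
\end{equation}
This is clear if $x$ is linear. If not, then for each scalar $\lambda$ the solutions of $u^x=\lambda u$ form a space of dimension at most $n$ over a proper subfield.

\begin{lem}\label{l:nu}
For each $s$, at most $\bq^{\,ens}$ isometries $x$ of $V$ satisfy $\dim[V,x]=s$, where all elements of ${\rm GL}(V)$ count as isometries if $e=2$. If $s<n/2$, then at most $\bq^{\,ens}$ elements $x \in A_0$ satisfy $\nu(x)=s$.
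\end{lem}

\begin{proof}
There are at most $\bq^{\,2ns}$ linear maps of rank $s$. If $e=1$ then $C_V(x)=[V,x]^{\perp}$, so $x$ is determined by $[V,x]$ and an isomorphism $V/[V,x]^{\perp} \to [V,x]$. The number of such pairs is the number of linearly independent $s$-tuples in $V$. For the last statement, scale $x$ so that it fixes $E$ pointwise. If $e=1$ then $E$ is not totally isotropic, so $x$ is now an isometry.
\end{proof}

Estimates of the following kind go back to \cite{FM,GK}. We give a direct proof of the version we need.

\begin{lem}\label{l:sub}
There is a positive integer $c_4$ such that, with $\theta_s=\bq^{\,-s}+\bq^{\,c_4-n/2}$, every $1 \ne x \in A_0$ satisfies $\fpr(x,\Delta) \leqs \theta_{\nu(x)}$ in cases {\rm (a)} and {\rm (b)}, and $\fpr(x,\Delta) \leqs \theta_{\nu(x)}^2$ in case {\rm (c)}.
\end{lem}

\begin{proof}
Write $\nu=\nu(x)$. Suppose $\kappa:V \to \mathbb{F}_q$ is a nondegenerate quadratic form, or the map $v \mapsto (v,v)$ for a nondegenerate unitary form. Let $Z$ be a coset of a subspace $Z_0$ and let $\psi$ be a nontrivial additive character of $\mathbb{F}_q$. Expanding the square gives
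\begin{equation}\label{e:gauss}
\Big|\sum_{z \in Z}\psi(\kappa(z))\Big|^2 \leqs |Z_0|\,|Z_0 \cap Z_0^{\perp}| \leqs |V|.
\end{equation}
Hence the number of times $\kappa$ takes a given value on $Z$ differs from $|Z|/q$ by at most $|V|^{1/2}$. Let $X \leqs {\rm SL}(V)$ be the quasisimple classical group corresponding to $T$.

Consider (a). By passing to perpendicular spaces or to the dual of $V$, we may assume the subspaces have dimension at most $n/2$. Let $(u,U)$ be the image under a random element of $X$ of a fixed pair $(u_0,U_0)$, where $0 \ne u_0 \in U_0 \in \Delta$. Then $u$ is uniform on $V \setminus \{0\}$ in the linear and symplectic cases, and on $\{v \ne 0 : \kappa(v)=\kappa(u_0)\}$ in the others. By \eqref{e:eig} and \eqref{e:gauss}, $u$ is an eigenvector with probability at most $\bq^{\,-\nu}+\bq^{\,O(1)-n/2}$.

Now condition on a value of $u$ with $w=u^x \notin \la u\ra$. By Witt's lemma and \eqref{e:gauss}, the isometries fixing $u$ map $w$ to at least $\bq^{\,n-3}$ vectors. As $X$ has index at most $\bq^{\,2}$ in the isometry group, $|w^{X_u}| \geqs \bq^{\,n-5}$. The conditional distribution of $U$ is $X_u$-invariant, so $w \in U$ with probability at most $|U|/|w^{X_u}| \leqs \bq^{\,5-n/2}$. Since $U^x=U$ implies $w \in U$, the bound follows.

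In (b), we may take $x$ in the extension of ${\rm Sp}_n(q)$ by field automorphisms. Fix $\kappa \in \Delta$. The quadratic forms polarising to the symplectic form are the maps $\kappa_u(v)=\kappa(v)+(u,v)^2$ with $u \in V$, and $\kappa_u \in \Delta$ if and only if $\kappa(u)$ has absolute trace $0$. The set of $u$ such that $x$ fixes $\kappa_u$ is empty or a coset of $C_V(x)$. Either $|C_V(x)| \leqs q^{n/2}$, or $C_V(x)=E$. In the latter case \eqref{e:gauss} shows that $x$ fixes at most $\frac{1}{2}(|E|+q^{n/2})$ forms in $\Delta$. The bound follows since $|\Delta| \geqs \frac{1}{2}(q^n-q^{n/2})$.

Finally, consider (c). Let $U^* \leqs V^*$ be the annihilator of $U'$, and define $E^* \leqs V^*$ in the same way as $E$. Let $(u,f,U,U^*)$ be a random image under $X$ of a fixed quadruple with $0 \ne u \in U$ and $0 \ne f \in U^*$. Then $(u,f)$ is uniform on the pairs of nonzero vectors with a given value of $f(u)$, and there are at least $q^{2n-2}$ of these. Applying \eqref{e:gauss} to the quadratic form $f(u)$ on $V \oplus V^*$, we see that $(u,f) \in E \oplus E^*$ with probability at most $q^{-2\nu}+q^{O(1)-n}$.

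If $x$ fixes $\{U,U'\}$, then $u^x \in U$ and $f^x \in U^*$. Now ${\rm GL}(V)$ is transitive on the configurations consisting of an independent tuple in $V$ and an independent tuple in $V^*$ with prescribed pairings. So if $u$ is not an eigenvector, the orbit of $u^x$ under $X_{u,f}$ has size at least $q^{n-O(1)}$, and similarly for $f$. If neither is an eigenvector, the orbit of $(u^x,f^x)$ has size at least $q^{2n-O(1)}$. As in (a), each of $u$ and $f$ that is not an eigenvector therefore contributes a factor $q^{O(1)-n/2}$ to the conditional probability that $x$ fixes the pair. Together with \eqref{e:eig}, this gives
\[
\fpr(x,\Delta) \leqs q^{-2\nu}+q^{O(1)}\big(q^{-\nu-n/2}+q^{-n}\big),
\]
as required.
\end{proof}

\begin{prop}\label{p:class}
Theorem \ref{t:as}(ii) holds if $T$ is of Lie type.
\end{prop}

\begin{proof}
We continue with the above set-up. By (i), we may assume that fewer than $5c_2$ of the sets $\Delta_j$ have size at least $|T|^{1/5}$, and we discard these. Put $C=12c_4+20$ and $J=en+C$, so $J \leqs 3n$ for large $n$.

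If $A=A_0$, then an action on $1$-spaces gives $m(A) \leqs \bq^{\,n}$, so $2\log_{m(A)}|T| \geqs en-2$ by \eqref{e:ord}. If $A \ne A_0$, then the action on point-hyperplane flags gives $m(A) \leqs q^{2n}$, so $2\log_{m(A)}|T| \geqs n-1$. Taking $c_3$ large, we can therefore choose a proper subtuple $\tau'$ consisting of $J$ actions of type (a) or (b) in the first case, and $J/2$ actions of type (c) in the second. By Lemmas \ref{l:nu} and \ref{l:sub},
\[
\what{Q}(A_0,\tau') \leqs \sum_{1 \leqs s<n/2}\bq^{\,ens}\theta_s^J+\bq^{\,en^2/2+n}\theta_{n/2}^J.
\]
If $s \leqs n/4$, then $\theta_s^J \leqs \bq^{\,-sJ}(1+\bq^{\,c_4-n/4})^{3n} \leqs 2\bq^{\,-sJ}$, so these terms have sum at most $2\sum_{s \geqs 1}\bq^{\,-Cs}<1/2$. If $n/4<s \leqs n/2$, then $\theta_s \leqs \bq^{\,c_4+1-s}$, so each remaining term is at most
\[
\bq^{\,n+3(c_4+1)n-Cn/4}=\bq^{\,-n}.
\]
Thus $\what{Q}(A_0,\tau')<1$. Since $|A:A_0| \leqs 2$, one more action gives a regular orbit of $A$.
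\end{proof}

This completes the proof of Theorem \ref{t:as}.

\section{Groups with non-abelian socle}\label{s:nonab}

\subsection{Product actions}\label{ss:prod}

Let $G$ be a finite group with a normal subgroup $N=T_1 \times \cdots \times T_k$ such that $C_G(N)=1$ and each $T_i$ is isomorphic to a non-abelian simple group $T$. Let $P$ be the group induced by $G$ on $I=\{1,\ldots,k\}$, and let $A=N_G(T_1)/C_G(T_1)$, which is almost simple with socle $T$.

We call a subgroup $L \leqs G$ \emph{flat} if $L_i=N_L(T_i)$ centralises $T_i$ for all $i \in I$. We say that a $G$-set $\O$ \emph{encodes $f$ colours for $L$} if for every colouring $\gamma:I \to \{1,\ldots,f\}$ there is a point of $\O$ whose stabiliser in $L$ preserves $\gamma$. For the rest of this subsection we assume $P$ is transitive.

\begin{lem}\label{l:col}
Suppose $L$ is flat and $\O_j$ encodes $f_j$ colours for $L$, where $\prod_j f_j \geqs 48|P|^{1/k}$. Then $L$ has a regular orbit on $\prod_j\O_j$.
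\end{lem}

\begin{proof}
View the colouring in Theorem \ref{t:dist} as a tuple of colourings, the $j$-th of which uses $f_j$ colours, and choose corresponding points. An element of $L$ fixing these points acts trivially on $I$. By flatness, it lies in $C_G(N)=1$.
\end{proof}

A $G$-set $\O$ is \emph{fibred} if $\O=\O^{(1)} \times \cdots \times \O^{(k)}$ and the action arises from an action of $G$ on the disjoint union of the $\O^{(i)}$ that permutes these sets as $G$ permutes $I$. If moreover $C_G(T_1)$ acts trivially on $\O^{(1)}$, then we call $\O$ a \emph{product action}, and the $A$-set $\O^{(1)}$ is its \emph{component}. Every $A$-set is the component of a product action, as one sees by inducing from $N_G(T_1)$ to $G$.

\begin{lem}\label{l:prod}
The following hold.
\begin{itemize}
\item[{\rm (i)}] If the components of product actions $\O_1,\ldots,\O_r$ form a regular tuple for $A$, then some point of $\prod_j\O_j$ has a flat stabiliser.
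\item[{\rm (ii)}] If $\O$ is fibred and $L_i$ acts trivially on $\O^{(i)}$ for all $i$, then $\O$ encodes $|\O^{(1)}|$ colours for $L$. This applies whenever $L$ is flat and $\O$ is a product action.
\end{itemize}
\end{lem}

\begin{proof}
For (i), choose for each $i$ a point of $\prod_j\O_j^{(i)}$ whose stabiliser in $N_G(T_i)$ is $C_G(T_i)$. In (ii), each $L$-orbit on the union of the $\O^{(i)}$ meets each $\O^{(i)}$ at most once. So this union has an $L$-invariant labelling by $1,\ldots,|\O^{(1)}|$ that is bijective on each $\O^{(i)}$. Take the point whose $i$-th coordinate has label $\gamma(i)$.
\end{proof}

\subsection{Diagonal actions}\label{ss:diag}

For the remainder of Section \ref{s:nonab}, we assume $G$ has a core-free maximal subgroup and non-abelian socle $N=T_1 \times \cdots \times T_k$. We retain the notation and the two definitions from the start of Section \ref{ss:prod}. By the O'Nan--Scott theorem (see \cite{AS,LPS}), each faithful primitive $G$-set $\O$ has one of the following types, where $\omega \in \O$:
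\begin{itemize}
\item[(P)] $P$ is transitive and $\O$ is a product action with a faithful primitive component. This includes the case $k=1$.
\item[(D)] There is a $G$-invariant partition of $I$ into blocks $B$ of size at least $2$ such that $N_\omega$ is a product of full diagonal subgroups of the groups $T^B=\prod_{i \in B}T_i$.
\item[(W)] $P$ is transitive and $N$ is regular on $\O$.
\end{itemize}
If $P$ is intransitive, then it has two orbits $I_1$ and $I_2$ of size $k/2$. In this case every $\O$ has type (D), and each block consists of one point from each orbit.

Let $\O$ have type (D). The subgroup $N_\omega$ is described by isomorphisms $\varphi_{ij}:T_i \to T_j$, for $i$ and $j$ in the same block, such that $\varphi_{ij}\varphi_{jl}=\varphi_{il}$. Since $G_\omega=N_G(N_\omega)$, we may identify $\omega$ with the family $(\varphi_{ij})$. Choose a \emph{root} $r$ in each block. Then $\omega$ is determined by the maps $\varphi_{rj}$ with $j \ne r$. As $N$ is transitive on $\O$, each of these maps is prescribed up to an inner automorphism, and subject to this they can be chosen freely and independently.

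\begin{lem}\label{l:dflat}
If $\O_1,\ldots,\O_{32}$ have type {\rm (D)}, then some point of $\prod_j\O_j$ has a flat stabiliser.
\end{lem}

\begin{proof}
Take $K<\Aut(T)$ as in Theorem \ref{t:aut}(i) and set $K_0=K \cap T$. The socle of an almost simple primitive group is not regular \cite{LPS}, so $K_0 \ne 1$ and $K=N_{\Aut(T)}(K_0)$. Since $KT=\Aut(T)$, the images of $K_0$ under the isomorphisms $T \to T_i$ form a single conjugacy class $\mathcal{K}_i$ of subgroups of $T_i$.

We claim that for any eight actions of type (D) and any subgroups $K_i \in \mathcal{K}_i$, there are points, one in each action, whose common stabiliser normalises $K_1 \times \cdots \times K_k$. By conjugating in $N$, it suffices to prove this for one choice of the $K_i$.

Form a multigraph on $I$ by joining the root of each block, in each of the eight partitions, to the other points of that block. A choice of eight points is an assignment of isomorphisms to the edges, each prescribed only up to an inner automorphism. Given such a choice, let $R_i \leqs \Aut(T_i)$ be the group of composites of these isomorphisms and their inverses along closed walks based at $i$. Equivalently, $R_i$ consists of all composites $T_i \to T_i$ of maps from the eight families $(\varphi_{jl})$, so it does not depend on the roots. Hence any $g \in G$ fixing the eight points carries $R_i$ to $R_{i^g}$. It is therefore enough to arrange that $R_i \cap T_i \in \mathcal{K}_i$ for all $i$. Moreover, we need only do this for one vertex $i$ in each connected component $D$, since the composite along a path from $i$ to $j$ carries $R_i$ to $R_j$.

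Identify $T_i$ with $T$. Each partition contributes at least $|D|/2$ edges to $D$, so at least $3|D|+1 \geqs 7$ edges lie outside a spanning tree. Assign isomorphisms to the edges of the tree arbitrarily. The other edges then give generators of $R_i$, which we may choose freely in certain cosets of $T$. Let $O \leqs \Out(T)$ be generated by these cosets and let $R$ be the preimage of $O$ in $K$. Then $R/K_0 \cong O$, so $d(R) \leqs 7$ by Theorem \ref{t:aut}(ii),(iii). By Gasch\"utz's lemma \cite{Gas}, any generating tuple of $R/K_0$ of length at least $d(R)$ lifts to a generating tuple of $R$. So we can arrange that $R_i=R$, and then $R_i \cap T_i=K_0$. This proves the claim.

For each $i$, there are four members of $\mathcal{K}_i$ whose normalisers in $\Aut(T_i)$ intersect trivially. The lemma now follows from four applications of the claim.
\end{proof}

\begin{lem}\label{l:dcol}
Let $L$ be flat and let $\O$ have type {\rm (D)}.
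\begin{itemize}
\item[{\rm (i)}] $\O$ encodes $f$ colours for $L$, for some $f \geqs \max\{m(A)^{1/2},|T|^{1/5}\}$.
\item[{\rm (ii)}] If $P$ is intransitive, then for each colouring of $I_1$ with $|T|$ colours there is a point of $\O$ whose stabiliser in $L$ preserves it.
\end{itemize}
\end{lem}

\begin{proof}
By flatness, we can identify each $T_i$ with $T$ in such a way that $L$ simply permutes the coordinates of $N=T^k$. Then each $\varphi_{ij}$ lies in $\Aut(T)$, and $g \in L$ fixes $(\varphi_{ij})$ if and only if $\varphi_{i^gj^g}=\varphi_{ij}$ for all $i,j$. For (ii), fix a map from $\Aut(T)$ to the set of colours that is bijective on each coset of $T$. For each block $\{i,j\}$ with $i \in I_1$, choose $\varphi_{ij}$ so that it maps to the colour of $i$.

For (i), note that by Theorem \ref{t:aut}(iv) at most half of the elements in any coset of $T$ in $\Aut(T)$ have square $1$. So there is a set $Y \subseteq \Aut(T)$ with $Y \cap Y^{-1}=\emptyset$ that contains at least $|T|/4$ elements of each coset. Put $f=\lfloor |T|^{1/2}/2\rfloor$ and fix a map $\pi:Y \to \{1,\ldots,f\}^2$ whose restriction to each coset is surjective. Given a colouring $\gamma$, choose $\varphi_{rj} \in Y$ with $\pi(\varphi_{rj})=(\gamma(r),\gamma(j))$ for each root $r$ and each $j \ne r$ in its block. Since $\varphi_{jr} \notin Y$, the root is the only point $i$ of its block such that $\varphi_{ij} \in Y$ for all other $j$ in the block. So an element of $L$ fixing $(\varphi_{ij})$ permutes the roots, and hence it preserves $\gamma$.

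As $|T| \geqs 60$, we have $f \geqs (|T|/8)^{1/2} \geqs |T|^{1/5}$. Finally, let $S$ be a Sylow $2$-subgroup of $T$. Then $A=TN_A(S)$, and $|N_T(S)| \geqs 8$ by Burnside's transfer theorem. Thus $m(A) \leqs |T|/8 \leqs f^2$.
\end{proof}

\subsection{Twisted wreath actions}\label{ss:tw}

We begin with a bound on the order of a permutation group $J$ in terms of its minimal degree $\mu(J)$, the least number of points moved by a nontrivial element.

\begin{lem}\label{l:mu}
Let $J \leqs {\rm Sym}(B)$ have a transitive normal subgroup $E \cong U^l$, where $U$ is non-abelian simple. If a non-abelian simple group $T$ is a composition factor of a point stabiliser $E_1$, then $\log|J|=O(\mu(J)\log|T|)$.
\end{lem}

\begin{proof}
Put $b=|B|$. A minimal set of simple factors of $E$ with transitive product has at most $\log b$ members, since each one at least doubles the length of the orbits. The product of the other factors is semiregular, so $l \leqs 2\log b$. As $C_J(E)$ is also semiregular and $U$ is $2$-generated, we get
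\begin{equation}\label{e:J}
|J| \leqs b\,|U|^{2l}\,l!.
\end{equation}

Let $g \in J$ move exactly $\mu(J)$ points. If $g$ centralises $E$, then $\mu(J)=b$. Otherwise, by taking commutators twice we obtain a nontrivial element of a simple factor of $E$ that moves at most $4\mu(J)$ points. This factor has no fixed points and is generated by at most $\log|U|$ conjugates of the element. So in both cases $b \leqs 4\mu(J)\log|U|$.

If $b \geqs (\log|U|)^3$, then $\mu(J) \geqs b^{2/3}/4$, while $\log|J|=O(b^{2/3})$ by \eqref{e:J}. Now assume $b<(\log|U|)^3$. If $|U|$ is bounded then so is $|J|$, so we may assume $|U|$ is large. Since $U$ has a proper subgroup of index at most $b$, the lower bounds on degrees in \cite[Sections 5.2, 5.3]{KL} imply that $U=A_n$, and so $b<\binom{n}{4}$. By \cite[Theorem 5.2A]{DM}, the intersection of $E_1$ with a simple factor lies between the pointwise and setwise stabilisers of an $r$-subset of $\{1,\ldots,n\}$, for some $1 \leqs r \leqs 3$. As $E_1$ normalises this intersection, its projection to the factor lies in the setwise stabiliser. Therefore $n^l \leqs b$ and $T \cong A_{n-r}$ for some $r \leqs 3$. Now $l \leqs 3$ and \eqref{e:J} gives $\log|J|=O(\log|T|)$.
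\end{proof}

An action $\O$ of type (W) is fibred, with $\O^{(i)}$ the set of orbits of $\prod_{j \ne i}T_j$. Note that $T_i$ is regular on $\O^{(i)}$.

\begin{lem}\label{l:tw}
There is a positive integer $c_5$ with the following property. If $\O_1,\ldots,\O_{c_5}$ have type {\rm (W)}, then some point of $\prod_j\O_j$ has a flat stabiliser $L$ such that every action of type {\rm (W)} encodes $|T|$ colours for $L$.
\end{lem}

\begin{proof}
Fix a minimal normal subgroup $F$ of $P$ and let $B$ be the $F$-orbit containing $1 \in I$. These do not depend on any choice of action.

Let $\O$ have type (W), with point stabiliser $M$, and let $\beta:M_1 \to \Aut(T_1)$ be the conjugation action of $M_1=N_M(T_1)$. We use the following standard properties of primitive twisted wreath products \cite{AS,Bad}: $M$ is faithful on $I$, the image of $\beta$ contains $T_1$, and $\beta$ does not extend to a homomorphism on a larger subgroup of $M$. We identify $M$ with $P$, noting that $FM_1>M_1$.

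If $\beta(F_1)=1$, then $\beta$ extends to $FM_1$ by letting $F$ act trivially. So $\beta(F_1)$ is a nontrivial normal subgroup of $\beta(M_1)$ and it contains $T_1$. In particular, $F$ is non-abelian and $F_{(B)}$ is a product of simple factors of $F$. Suppose $\beta(F_{(B)}) \ne 1$. Then exactly one simple factor $U$ of $F_{(B)}$ has nontrivial image, and $\beta$ maps it isomorphically onto $T_1$. Thus $M_1$ normalises $U$, and this isomorphism identifies $\beta$ with the conjugation action on $U$. But that action extends to $FM_1$, a contradiction. Hence $\beta(F_{(B)})=1$.

Since $[M_{(B)},F_1] \leqs F_{(B)}$, the group $\beta(M_{(B)})$ centralises $\beta(F_1)$ and is therefore trivial. Conjugating by $F$, we deduce that $M_{(B)}$ centralises $T^B$. It follows that
\[
C_G(T^B)=M_{(B)}\prod_{i \notin B}T_i.
\]
For $i \in B$, this group fixes a point of $\O^{(i)}$ and centralises $T_i$, so it acts trivially on $\O^{(i)}$.

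Now $\bar{G}=N_G(T^B)/C_G(T^B)$ acts on each $\Lambda_j=\prod_{i \in B}\O_j^{(i)}$. By the previous paragraph, the stabiliser $J$ in $\bar{G}$ of a point of $\Lambda_1$ is faithful on $B$. It satisfies the hypotheses of Lemma \ref{l:mu} with $E=F/F_{(B)}$. A nontrivial element $x \in J$ has at most $|B|-\mu(J)/2$ cycles on $B$, so $\fpr(x,\Lambda_j) \leqs |T|^{-\mu(J)/2}$. Hence
\[
\what{Q}\big(J,(\Lambda_2,\ldots,\Lambda_{c_5})\big) \leqs |J|\,|T|^{-(c_5-1)\mu(J)/2}<1
\]
for a suitable constant $c_5$, and $\bar{G}$ has a regular orbit on $\prod_j\Lambda_j$.

Choose a point in such an orbit for every $F$-orbit $B$ on $I$. Together these define a point of $\prod_j\O_j$, and its stabiliser $L$ satisfies $L_i \leqs C_G(T^B)$ whenever $i \in B$. So $L$ is flat, and $L_i$ acts trivially on $\O^{(i)}$ for every action $\O$ of type (W). Now apply Lemma \ref{l:prod}(ii).
\end{proof}

\section{Affine groups}\label{s:aff}

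Let $W$ be an $\mathbb{F}_pA$-module for a group $A$. By an \emph{affine $A$-set over $W$} we mean an action of $A$ on $W$ by affine maps whose linear parts give the module structure.

\begin{lem}\label{l:aff}
Let $A$ be almost simple with socle $T$, let $W$ be a faithful irreducible $\mathbb{F}_pA$-module and put $\rho=\log|T|/\log|W|$. There is a constant $c_6$ such that every tuple of at least $2\rho+c_6$ affine $A$-sets over $W$ is regular.
\end{lem}

\begin{proof}
The function $\ell(x)=\log|W:C_W(x)|$ is subadditive on $A$. The fixed points of $x$ in an affine $A$-set form a coset of $C_W(x)$, if there are any, so $x$ has fixed point ratio at most $2^{-\ell(x)}$. Since $T$ is $2$-generated and $C_W(T)=0$, some $y \in T$ has $\ell(y) \geqs \frac{1}{2}\log|W|$. For $1 \ne x \in A$, we apply \eqref{e:len} to $X=(x^{-1})^Tx^T$ and obtain
\[
\ell(x) \geqs \frac{\log|x^T|}{4c_0\rho}.
\]
By Lemmas \ref{l:prob} and \ref{l:count}, every tuple of length at least $4c_0(c_1+2)\rho$ is regular. So we may assume $\rho$ is sufficiently large.

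By Clifford's theorem, the restriction of $W$ to $T$ is a sum of $r$ modules, each obtained from one irreducible module $Y$ by twisting with an automorphism of $T$. The base size of $T$ on $Y$ is at least $\rho$, and $Y$ is absolutely irreducible over its field of endomorphisms. By \cite[Proposition 2.2]{LS02}, an absolutely irreducible quasisimple linear group has bounded base size, unless it is an alternating group on its fully deleted permutation module or a classical group on its natural module. So $(T,Y)$ is of one of these two forms, and the degree $n$ is large because $\rho$ is.

First assume $T=A_n$ and let $x \in T$ have $n-s$ cycles. If $x$ has a fixed point then $\dim[Y,x]=s$, and otherwise $\dim[Y,x] \geqs s-2 \geqs n/2-2$. There are at most $n^{2s}$ elements with a given value of $s$, since each is a product of $s$ transpositions. Let $t$ be minimal with $p^{rt} \geqs 4n^2$. Then for any $t$-tuple $\tau$,
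\[
\what{Q}(T,\tau) \leqs \sum_{s \geqs 1}4^{-s}+n!\,(4n^2)^{2-n/2}<1.
\]
As $|T| \geqs (n/4)^n$ and $|W| \leqs p^{rn}$, we have $t \leqs 2\rho+7$. One further action gives a regular orbit of $A$.

Now assume $T$ is classical, and define $\bq$ and $e$ as in Section \ref{ss:sub}. Automorphisms of $T$ preserve $s=\dim[Y,x]$, where the dimension is over $\mathbb{F}_{\bq}$, so $\ell(x)=rs\log\bq$ for $x \in T$. By \eqref{e:ord} we have $2\rho r \geqs en-2$. So if $\tau$ has length $t \geqs 2\rho+4$, then $rt \geqs en+2$ and Lemma \ref{l:nu} gives
\[
\what{Q}(T,\tau) \leqs \sum_{s \geqs 1}\bq^{\,(en-rt)s}<1.
\]
We thus obtain a point whose stabiliser $L \leqs A$ satisfies $|L| \leqs |\Out(T)| \leqs \bq^{\,3}$. Each $1 \ne x \in A$ has a nontrivial commutator with an element of $T$, so $2\ell(x) \geqs \log\bq$. By Lemma \ref{l:prob}(i), any seven further actions give a regular orbit of $L$.
\end{proof}

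The structural reduction in the next proof is well known (see \cite{AG,AS}), but we include the argument.

\begin{prop}\label{p:aff}
Let $G=V{:}H$, where $V$ is a faithful irreducible $\mathbb{F}_pH$-module. Then $R_{\max}(G) \leqs 2\log_{|V|}|G|+O(1)$.
\end{prop}

\begin{proof}
The core-free maximal subgroups of $G$ are the complements to $V$. If $H^1(H,V)=0$, then they are all conjugate and \eqref{e:hlm} applies. So assume $H^1(H,V) \ne 0$. We may take $H$ to be a point stabiliser in the first action of the tuple, and we seek a regular orbit of $H$ on the product of the others.

We will use the following observation. Suppose $Y$ is an irreducible module for a finite group $D$, and $D_1,D_2$ are normal subgroups acting nontrivially on $Y$ with $[D_1,D_2]=1$. Then $H^1(D,Y)=0$. Indeed, $C_Y(D_1)=0$, so $H^1(D,Y)$ embeds in $H^1(D_1,Y)^{D_2}$. As a $D_2$-module, $H^1(D_1,Y)$ is a section of a sum of copies of $Y$, so it has no trivial composition factor by Clifford's theorem.

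Let $N$ be a minimal normal subgroup of $H$. Since $C_V(N)=0$, we have $H^1(N,V) \ne 0$. As $O_p(H)=1$, it follows that $N=T_1 \times \cdots \times T_k$ is non-abelian. By the observation, some irreducible $N$-submodule of $V$ is centralised by all but one of the $T_i$, and by Clifford's theorem the same holds for all of them. Hence $V=W_1 \oplus \cdots \oplus W_k$, where $W_i=[V,T_i]$. Then $W=W_1$ is irreducible for $H_1=N_H(T_1)$, and $H^1(H_1,W) \ne 0$ by Shapiro's lemma. Applying the observation to $T_1$ and $C_H(T_1)$, we see that $C_H(T_1)$ centralises $W$. Thus $C_H(N)=1$, and $W$ is a faithful irreducible module for $A=H_1/C_H(T_1)$. In particular, Section \ref{ss:prod} applies to $H$.

Let $\O$ be a faithful primitive $G$-set. As an $H$-set it is fibred, with $\O^{(i)}$ the set of orbits of $\sum_{j \ne i}W_j$, and $H_1$ acts affinely on $\O^{(1)}$ with linear part $W$. Here $C_H(T_1)$ acts by translations commuting with $T_1$, and these are trivial because $C_W(T_1)=0$. So $\O$ is a product action of $H$ whose component is an affine $A$-set over $W$. By Lemmas \ref{l:aff}, \ref{l:prod} and \ref{l:col}, the group $H$ has a regular orbit on the product of any
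\[
\frac{2\log|T_1|}{\log|W|}+\frac{\log|P|}{k\log|W|}+O(1)
\]
such sets. The result follows since $|V|=|W|^k$ and $|T_1|^k|P| \leqs |G|$.
\end{proof}

\section{Proof of Theorems \ref{t:main1} and \ref{t:main2}}\label{s:proof}

Let $\tau=(\O_1,\ldots,\O_t)$ be a tuple of faithful primitive $G$-sets. If all faithful primitive actions of $G$ have the same degree, then Theorem \ref{t:main2} for $G$ follows from Theorem \ref{t:main1}, since $\log_{m(G)}|G| \geqs 1$. So Proposition \ref{p:aff} gives both theorems when the socle is abelian. We may now assume the socle is non-abelian and adopt the notation of Section \ref{s:nonab}.

Suppose $P$ is intransitive. Then every $\O_j$ has type (D) and degree $m(G)=|T|^{k/2}$, and $P$ is faithful on $I_1$. By Lemma \ref{l:dflat}, we can use $32$ actions to obtain a flat stabiliser. By Theorem \ref{t:dist} and Lemma \ref{l:dcol}(ii), we reach the trivial group after a further
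\[
\left\lceil \frac{\log(48|P|^{2/k})}{\log|T|}\right\rceil \leqs \log_{m(G)}|G|+2
\]
actions, exactly as in Lemma \ref{l:col}. Both theorems follow in this case.

Finally, assume $P$ is transitive. We first obtain a flat stabiliser $L$ as follows.
\begin{itemize}
\item[(1)] If $\tau$ contains at least $c_5$ actions of type (W), apply Lemma \ref{l:tw} to $c_5$ of them.
\item[(2)] Otherwise, discard the actions of type (W). If there are at least $32$ actions of type (D), apply Lemma \ref{l:dflat} to $32$ of them.
\item[(3)] Otherwise, also discard the actions of type (D). Apply Lemma \ref{l:prod}(i) to a subtuple whose components form a regular tuple for $A$, chosen as below.
\end{itemize}
Apart from the subtuple in (3), this uses or discards $O(1)$ actions. By Lemmas \ref{l:prod}(ii), \ref{l:dcol}(i) and \ref{l:tw}, each remaining action $\O_j$ encodes $f_j$ colours for $L$, where
\begin{equation}\label{e:f}
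f_j \geqs m(A)^{1/2} \quad \mbox{and} \quad f_j \geqs |\O_j|^{1/(5k)}.
\end{equation}
By Lemma \ref{l:col}, it remains to ensure that the subtuple in (3) exists and that $\prod_jf_j \geqs 48|P|^{1/k}$.

For Theorem \ref{t:main1}, any $2\log_{m(A)}|T|+O(1)$ actions will serve in (3), by Theorem \ref{t:as}(ii). By the first bound in \eqref{e:f}, it then suffices to have $\frac{2}{k}\log_{m(A)}|P|+O(1)$ further actions. Hence
\[
R_{\max}(G) \leqs \frac{2\log(|T|^k|P|)}{\log (m(A)^k)}+O(1).
\]
There is a product action of degree $m(A)^k$ on which $N$ is transitive. A maximal subgroup containing a point stabiliser in this action does not contain $N$, so it is core-free and $m(G) \leqs m(A)^k$. Since $|T|^k|P| \leqs |G|$, this proves Theorem \ref{t:main1}.

For Theorem \ref{t:main2}, note that each $|\O_j|$ is at most $|G|$, so removing $O(1)$ actions divides $\deg\tau$ by at most $|G|^{O(1)}$. In (3), we take a minimal subtuple whose components satisfy the condition in Theorem \ref{t:as}(i). Such a subtuple exists if $c$ is large, and its degree is at most $|T|^{k(c_2+1)} \leqs |G|^{c_2+1}$. So for a suitable absolute constant $c$, the degrees of the remaining actions have product at least $|G|^5$. The second bound in \eqref{e:f} now gives
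\[
\prod_jf_j \geqs |G|^{1/k} \geqs |T|\,|P|^{1/k}>48|P|^{1/k},
\]
and the proof of Theorem \ref{t:main2} is complete. \qed

\end{document}
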